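\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\COR}{COR}

\title{The Size of Linear Tests of Random Utility\\ on Limited Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turansick (2025) characterizes random utility on any collection of menus over $n$ alternatives by a linear program with $n2^{n-1}$ non-negative variables. We determine, in terms of the number $m$ of observed menus, exactly when this can be improved by an exponential factor. If $m=O(n)$, there is a program of the same form with $O((2-\delta)^n)$ variables for some $\delta>0$, however large the menus are and however they overlap. If $m/n\to\infty$, there are collections of binary menus on which every program needs $2^{n-o(n)}$ variables. In particular, the linear ordering polytope has extension complexity $2^{n-o(n)}$. We prove the same dichotomy with the roles of menus and alternatives exchanged.
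\end{abstract}

\section{Introduction}
The random utility model asks that observed choice frequencies come from a population of rational agents. Kitamura and Stoye (2018) turn this hypothesis into a nonparametric test. Their test has one variable for each rational pattern of choice, and with $n$ alternatives there can be $n!$ such patterns. Turansick (2025) replaces these variables with the M\"obius inverse of a hypothetical complete dataset. The result is a linear program with $n2^{n-1}$ non-negative variables which is valid for every collection of menus and has the form studied by Fang et al.\ (2023). Its number of variables is the same whether the analyst observes every menu or only a few.

In this paper, we ask how small such a program can be when $m$ menus are observed. Chang, Saito, and Zhu (2026a,b) work with subsets of budgets in place of subsets of alternatives, so the current benchmark is $2^{\min\{n,m\}}$ up to polynomial factors. We show that this benchmark can be beaten by an exponential factor on every domain in which $n$ and $m$ are within a constant factor of each other. We also show that, in the worst case, this is the only range in which it can be beaten. In particular, the program of Turansick admits an exponential improvement on all domains with $m$ menus if and only if $m=O(n)$.

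Our construction describes a preference by removing alternatives one at a time. Once an alternative no longer competes with any remaining alternative, it can be forgotten. This alone may save nothing, since a few widely available alternatives can keep all of the others in competition. We prove that every domain with $O(n)$ menus has a small set of such alternatives, which we call hubs, with the following property. After conditioning on a limited amount of information about how the hubs are ranked, only an exponentially small fraction of the subsets of alternatives is ever needed.

The lower bound applies to every linear program, whatever its variables mean, and when $m\geq n$ it uses only binary menus. The best earlier bound for binary menus that we know of is $(3/2)^{\lfloor n/2\rfloor}\approx 1.22^n$ (Maksimenko, 2017; Davis-Stober et al., 2018). We obtain the correct base, which is two.

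The paper proceeds as follows. Section \ref{setup} presents the model and the existing programs. Section \ref{method} develops the smaller programs, and Section \ref{optimal} shows that their range is best possible. Section \ref{discussion} describes what remains open and reviews related work. The longer proofs are in the appendices.

\section{Random Utility and Testing}\label{setup}

\subsection{Model}
Let $X$ be a finite set of alternatives. A \textbf{domain} $\cX$ is a nonempty collection of nonempty subsets of $X$, called menus. A \textbf{random choice rule} $p$ assigns to each $A\in\cX$ a probability distribution $p(\cdot,A)$ on $A$.

\begin{dfn}
A \textbf{rational type} is a function $c:\cX\to X$ which selects the best element of each menu according to some linear order $\succ$ on $X$. We identify $c$ with the random choice rule $\mathbf 1\{c(A)=x\}$, and write $\cP(\cX)$ for the convex hull of the rational types. A rule $p$ is \textbf{stochastically rationalizable} if $p\in\cP(\cX)$.
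\end{dfn}

\begin{dfn}
A \textbf{linear characterization} of $\cX$ of \textbf{size} $s$ consists of a matrix $N$ and an affine map $\Phi$ such that
\begin{equation}\label{standard}
\cP(\cX)=\{p : Nq=\Phi(p)\text{ for some }q\in\mathbb R^s,\ q\geq 0\}.
\end{equation}
For $n,m\geq 2$, let $s(n,m)$ be the least number such that every domain with at most $n$ alternatives and at most $m$ menus has a linear characterization of at most that size.
\end{dfn}

Throughout, logarithms are to base two, constants in $O(\cdot)$ are absolute unless they refer to a given sequence of domains, and
\[
k=\min\{n,m\},\qquad C=\max\{n,m\}/k .
\]

\subsection{Current Methodology}
The result we improve is the following.

\begin{thm}[Turansick, 2025]\label{turansick}
A random choice rule $p$ is stochastically rationalizable if and only if there are numbers $q(x,S)\geq 0$, for $x\in S\subseteq X$, with $\sum_{x\in X}q(x,X)=1$ and
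\begin{align*}
\sum_{S\supseteq A}q(x,S)&=p(x,A) &&\text{for } x\in A\in\cX,\\
\sum_{x\in S}q(x,S)&=\sum_{y\notin S}q(y,S\cup\{y\}) &&\text{for } \emptyset\subsetneq S\subsetneq X .
\end{align*}
\end{thm}

Turansick also shows that the last equation is needed only at unobserved sets, which does not change the number of variables. Thus $s(n,m)\leq n2^{n-1}$. As in Fiorini (2004), $q$ is a unit flow on the subsets of $X$, in which $q(x,S)$ travels from $S$ to $S\setminus\{x\}$. For choice from linear budgets, Chang, Saito, and Zhu (2026b) use a flow on the subsets of the budgets. In each case every subset is a node.

\section{New Methodology}\label{method}
We keep the flow interpretation and look for smaller networks.

\begin{dfn}
A \textbf{network} is a finite acyclic directed graph with a designated source and sink, in which each arc is labeled by a set of pairs $(x,A)$. Parallel arcs are allowed. It \textbf{represents} $\cX$ if each path from source to sink mentions every menu exactly once, and the choice functions read off these paths are exactly the rational types.
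\end{dfn}

A unit flow in an acyclic network is a convex combination of paths. Hence, if a network represents $\cX$, then $p\in\cP(\cX)$ if and only if there is a unit flow $q\geq 0$ with
\begin{equation}\label{flow}
\sum_{e:\ (x,A)\text{ labels }e}q(e)=p(x,A)\qquad\text{for all }x\in A\in\cX .
\end{equation}
This is a linear characterization whose size is the number of arcs. As in Theorem \ref{turansick}, the matrix has entries in $\{-1,0,1\}$, and the data appear only on the right hand side.

We begin with a simple network which attains the current benchmark on every domain. Its nodes are the unions of observed menus, with source $\bigcup\cX$ and sink $\emptyset$. For each node $S$ and $x\in S$, an arc leads from $S$ to the union of the menus contained in $S\setminus\{x\}$. It is labeled by all $(x,A)$ with $x\in A\subseteq S$.

\begin{prop}\label{unions}
This network represents $\cX$ and has at most $\min\{n2^{n-1},n2^m\}$ arcs.
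\end{prop}

\begin{proof}
After arcs for $x_1,\dots,x_i$, the menus contained in the current node are those containing none of $x_1,\dots,x_i$. So a path gives the type of any order which ranks its alternatives first, in the same sequence. Conversely, the type of $\succ$ is obtained by always taking the best element of the current node. There are at most $2^m$ nodes, they are distinct subsets of $X$, and $|S|$ arcs leave $S$.
\end{proof}

Our first main result goes below this benchmark.

\begin{thm}\label{upper}
There is an absolute constant $\kappa$ such that every domain with at most $n$ alternatives and at most $m$ menus is represented by a network with at most
\[
(nm)^{\kappa}\,2^{(1-2^{-\kappa C^2})k}
\]
arcs. The network can be constructed within the same time bound.
\end{thm}

The network of unions is not enough. If the menus are $\{o,x\}$ for a fixed default $o$ and every $x\neq o$, then $n-1$ menus have $2^{n-1}$ unions. Here it is clear that $o$ should be treated separately. The main step of the proof shows that a similar remedy is always available.

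We state this step for an abstract set system, because we use it twice. Let $V$ be a set of size $k$ and let $\cE$ be a list of at most $Ck$ subsets of $V$. When $m\geq n$, these will be the alternatives and the menus. When $m<n$, $V$ will be the set of menus, and each alternative will contribute the set of menus containing it.

\begin{dfn}
Fix a set $H\subseteq V$ of \textbf{hubs}. A set $E\in\cE$ is \textbf{private} to $v$ if $E\setminus H=\{v\}$. An element $v\in S\setminus H$ is \textbf{isolated} in $S\subseteq V$ if every $E\in\cE$ with $v\in E\subseteq S$ is private to $v$. A set is \textbf{reduced} if it has no isolated element, and $\cR(H)$ is the collection of reduced sets.
\end{dfn}

\begin{lem}\label{hubs}
There is an absolute constant $\kappa_0$ such that, for every such $V$ and $\cE$, there are $\theta\in[2^{-\kappa_0C^2},1/4]$ and $H\subseteq V$ with
\[
|H|\leq\theta k\qquad\text{and}\qquad|\cR(H)|\leq(\theta/C)^{11\theta k}\,2^k .
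\]
\end{lem}

An isolated alternative competes only with hubs, so we can settle all of its remaining menus at once if we know how those hubs are ranked. We cannot condition on the entire ranking of the hubs, as $(\theta k)!$ eventually exceeds $2^k$. We condition only on the comparisons which are needed, and count these with the following observation.

\begin{lem}\label{types}
A domain with $m'$ menus and at most $h$ alternatives has at most $\binom{m'+h}{h}$ rational types.
\end{lem}

\begin{proof}
Let $c$ maximize an injective utility function $u$. Then $c$ is the unique choice function maximizing $\sum_A u(c(A))$. This sum depends only on how many times each alternative is chosen, so these counts determine $c$.
\end{proof}

The cost of conditioning turns out to be at most $(C/\theta)^{10\theta k}$, which is less than the saving in Lemma \ref{hubs}. Appendix \ref{pfupper} gives the two networks.

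\subsection{Encoding Monotone Choice}
Suppose that $X$ carries a strict partial order $\rhd$, as when the alternatives are patches of linear budgets. Call a rational type \textbf{monotone} if it is induced by a linear order extending $\rhd$. Encoding each comparison in $\rhd$ as a binary menu could greatly increase $m$. This can be avoided.

\begin{prop}\label{monotone}
Theorem \ref{upper} holds, with the same bound, when rational types are replaced by monotone rational types.
\end{prop}

\section{Optimality}\label{optimal}
The saving in Theorem \ref{upper} vanishes as $C$ grows. Our second main result shows that the same is true of every linear characterization.

\begin{thm}\label{lower}
For every sufficiently small $\eps>0$ and every $n\geq\eps^{-7}$, there is a domain of binary menus on $n$ alternatives, with each alternative in at most $\eps^{-6}$ menus, on which every linear characterization has size at least $2^{(1-O(\eps))n}$. Moreover, on any domain containing all binary menus, every linear characterization has size at least $2^{n-O(n^{6/7})}$.
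\end{thm}

A characterization of size $s$ expresses the slack in every valid inequality as a non-negative combination of $s+1$ fixed non-negative functions. We construct valid inequalities from a parity obstruction on an expanding graph, along with a linear functional which is negative on their slack. We then show that each of the $s+1$ terms can contribute only a very small negative amount to this functional.

Exchanging the roles of menus and alternatives gives a bound in both regimes.

\begin{prop}\label{both}
If $m\geq n$, then
\[
\log s(n,m)\geq\bigl(1-O(\min\{C,k\}^{-1/7})\bigr)k .
\]
If $n\geq 2m$, the same holds with $\log C$ in place of $C$.
\end{prop}

The upper and lower bounds together identify the whole range in which an exponential improvement exists.

\begin{thm}\label{threshold}\leavevmode
\begin{enumerate}
\item Let $m=m(n)$. There is $\delta>0$ with $s(n,m)=O((2-\delta)^n)$ if and only if $m=O(n)$.
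\item Along any sequence of pairs $(n,m)$ with $\log(nm)=o(k)$, we have $s(n,m)=2^{(1-o(1))k}$ if and only if $C\to\infty$.
\end{enumerate}
\end{thm}

The condition $\log(nm)=o(k)$ only makes polynomial factors negligible.

\section{Discussion}\label{discussion}
We have shown that the programs indexed by all subsets of alternatives, or by all subsets of menus, can both be improved exponentially when $n$ and $m$ are comparable. Otherwise the smaller of the two has the optimal worst-case exponent. The improvement carries over to Turansick's axiom: Farkas' lemma applied to Equation \ref{flow} gives the same kind of condition, with capacities defined only on the nodes of the smaller network.

We do not determine the rate at which the saving vanishes. When $m=Cn$ for a large constant $C$, the optimal size is $2^{(1-\eps)n}$ with $\eps$ between $2^{-O(C^2)}$ and $O(C^{-1/7})$. The saving guaranteed by Theorem \ref{upper} is asymptotic and is negligible at the sizes of current datasets. Our lower bounds concern the size of exact linear characterizations, and do not restrict other algorithms or approximate tests.

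\subsection{Related Literature}
This paper draws on three literatures. The first studies how to characterize and test random utility. Falmagne (1978) characterizes the model on the complete domain, and Fiorini (2004) reproves this result with flows. Davis-Stober et al.\ (2018) use the flow as an extended formulation for binary choice, Turansick (2025) treats arbitrary domains, and Kono, Saito, and Sandroni (2023) treat unobservable alternatives. Smeulders, Cherchye, and De Rock (2021) accelerate the test of Kitamura and Stoye (2018) by column generation. Chang, Saito, and Zhu (2026a,b) develop fast solvers for the flow formulation, extend it to budgets, and simplify particular datasets using a co-occurrence graph. Proposition \ref{unions} is a routine variant of these networks. Lemma \ref{types} restates the correspondence between acyclic orientations of a hypergraph and vertices of its hypergraphic polytope (Benedetti, Bergeron, and Machacek, 2019).

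The second studies dynamic programming over subsets. Bj\"orklund et al.\ (2010) beat $2^n$ on graphs of bounded degree by discarding subsets which show a forbidden local pattern. Cygan and Pilipczuk (2015) reach bounded average degree for problems such as the traveling salesman problem by separating vertices of high and low degree. Theorem \ref{upper} builds on these ideas. The new difficulties are that menus have unbounded size and that the hubs must themselves be ranked. The conditioning step in the proof of Lemma \ref{hubs} is the density argument of G\"o\"os et al.\ (2016).

The third proves lower bounds on extended formulations, following Yannakakis (1991). Fiorini et al.\ (2015) and Kaibel and Weltge (2015) give exponential bounds for the correlation polytope. Maksimenko (2017) realizes that polytope as a face of the linear ordering polytope using two alternatives per variable, whereas our embedding of a sparse version uses $1+O(\eps)$. Testing a factorization against a locally consistent signed measure is the approach of Chan et al.\ (2016) and Kothari, Meka, and Raghavendra (2017). Our parity obstruction is a Tseitin formula, as in G\"o\"os, Jain, and Watson (2018). Kothari and Lin (2026) and Pelleriti and Pokutta (2026) obtain further exponential lower bounds which also cover semidefinite programs. Theorem \ref{threshold} requires a base tending to two on sparse instances, which we prove directly.

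\appendix
\section{Preliminary Results}

\subsection{Proof of Lemma \ref{hubs}}
Let $\pi=2^{-16C-1}$, let $J$ be the least integer with $8C(4/5)^J\leq\pi/4$, and put
\[
L=1+8CJ(4/3)^J,\qquad \eta=\pi/(4L).
\]
Then $J=O(C)$ and $1/\eta=2^{O(C)}$. Also $\eta\leq 1/4$, so $2^{-(1-\eta)}\leq 3/5$. Call $E\in\cE$ \emph{shared} for $H$ if $|E\setminus H|\geq 2$.

\medskip\noindent\emph{Claim.} If $|\cR(H)|\geq 2^{k-D}$ and $|H|+D/\eta\leq k/4$, then there is $H'\supseteq H$ with $|H'|\leq|H|+D/\eta$ which has at least $k/2$ fewer shared sets than $H$.

\medskip
Draw $S$ uniformly from $\cR(H)$. Let $W\subseteq V$ be maximal such that, for some $W_0\subseteq W$,
\[
\Pr(S\cap W=W_0)\geq 2^{-(1-\eta)|W|}.
\]
The empty set qualifies. The left side is at most $2^{D-|W|}$, so $|W|\leq D/\eta$. From now on, condition on $S\cap W=W_0$. By maximality,
\begin{equation}\label{dense}
\Pr(S\cap T=T_0)\leq 2^{-(1-\eta)|T|}\qquad\text{for all }T_0\subseteq T\subseteq V\setminus W .
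\end{equation}
Put $H'=H\cup W$. For $v\notin H'$, let $\omega(v)=\sum_{E\ni v}(3/4)^{|E\setminus H'|}$. Since $j(3/4)^j\leq 2$ for all $j$, we have $\sum_v\omega(v)\leq 2Ck$. As $|H'|\leq k/4$, at least $k/2$ elements $v\notin H'$ have $\omega(v)\leq 8C$. It suffices to show that, for each such $v$, some $E$ which is shared for $H$ has $E\setminus H'=\{v\}$.

Suppose this fails for $v$. Let $\mathcal F$ list the sets $E\setminus H'$ which contain $v$ and have at least two elements. Since $S$ is reduced, it is always true that $v\notin S$ or $F\subseteq S$ for some $F\in\mathcal F$. Call $F$ short if $|F|\leq J$, and long otherwise. By Equation \ref{dense}, the probability that $S$ contains a long $F$ is at most
\[
\sum_{F\text{ long}}(3/5)^{|F|}\leq(4/5)^J\omega(v)\leq\pi/4 .
\]

There are at most $8C(4/3)^J$ short sets, so they and $v$ involve at most $L$ elements. Harris' inequality (Harris, 1960) says that decreasing events are positively correlated under a product measure. Thus a uniformly random subset of $V$ contains $v$ but no short $F$ with probability at least
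\[
\frac12\prod_{F\text{ short}}\bigl(1-2^{1-|F|}\bigr)\geq\frac12\,4^{-\omega(v)}\geq\pi .
\]
Here we used $1-y\geq 4^{-y}$ on $[0,1/2]$ and $2^{1-j}\leq(3/4)^j$ for $j\geq 2$. By Equation \ref{dense}, the probability that $v\notin S$ or $S$ contains a short $F$ is at most
\[
2^{\eta L}(1-\pi)\leq(1+\pi/4)(1-\pi)\leq 1-3\pi/4 .
\]
The two probabilities sum to less than one. This contradiction proves the claim.

Now set $\theta_0=2^{-\kappa_0C^2}$, $g=1+11\log(C/\theta_0)/\eta$, and $\theta_j=g^j\theta_0$. Since $g\leq\kappa_02^{O(C)}$, a sufficiently large absolute $\kappa_0$ gives $\theta_j\leq 1/4$ for all $j\leq 3C$. Start with $H_0=\emptyset$. Suppose that $|H_j|\leq\theta_jk$ but $(\theta_j,H_j)$ does not satisfy the lemma. The claim with $D=11\theta_jk\log(C/\theta_j)$ gives $H_{j+1}$ of size at most $\theta_{j+1}k$ with at least $k/2$ fewer shared sets. There are at most $Ck$ shared sets initially, so this happens at most $2C$ times. \qed

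\subsection{Legal Moves}
Fix $H,Y\subseteq V$ and an ordering of $V$. If $S$ has an isolated element outside $Y$, call $S$ \emph{forced}. Its only \emph{legal move} deletes the first such element. Otherwise call $S$ \emph{free}. A legal move from a free set deletes any nonempty $Z\subseteq S$ with $|Z\setminus H|\leq 1$.

\begin{lem}\label{legal}
If $|H|,|Y|\leq h$, at most $2(k+1)^24^h|\cR(H)|$ sets can be reached from $V$ by legal moves.
\end{lem}

\begin{proof}
Deleting an isolated element $v$ does not change which other elements are isolated, since a set $E\in\cE$ with $v\in E\subseteq S$ contains no other non-hub. So deleting all isolated elements gives a reduced set. The isolated elements of a free set lie in $Y$, so there are at most $2^h|\cR(H)|$ free sets. Each has at most $(k+1)2^h$ moves. Every reachable set is obtained by at most $k$ forced moves from $V$ or from the result of a move at a free set.
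\end{proof}

\subsection{A Separating Functional}\label{separating}
We now prepare the proof of Theorem \ref{lower}. Fix a small $\eps>0$ and an integer $r\geq 4/\eps$, and put $a=\lceil\eps r\rceil$.

There is a connected graph $\Gamma$ on $r$ vertices, with degrees at most $d=O(\eps^{-1}\log(1/\eps))$, in which any two disjoint sets of $a$ vertices are joined by an edge. Indeed, a random permutation sends no element of one such set into the other with probability at most $\exp(-\eps a)$, and there are at most $(3/\eps)^{2a}$ pairs of sets. So the union of a spanning cycle and $\lfloor 2\eps^{-1}\ln(3/\eps)\rfloor+1$ independent permutations works with positive probability, after deleting loops and repeated edges. We call the vertices of $\Gamma$ \emph{blocks}.

For a block $u$ of degree $d_u$, let $\LL_u$ be the group of integer vectors $z_u=(z_{u,e})_{e\ni u}$ with even sum, and let $\Omega_u$ consist of its $0/1$ vectors. Put $\LL=\prod_u\LL_u$ and $\Omega=\prod_u\Omega_u$. Fix an edge $e_0=u_0v_0$ and define
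\[
f(z)=(z_{u_0,e_0}+z_{v_0,e_0}-1)^2+\sum_{e=uv\neq e_0}(z_{u,e}-z_{v,e})^2-1 .
\]
The integers being squared have odd sum, so $f\geq 0$ on $\LL$.

We identify $\LL_u$ with $\mathbb Z^{d_u}$ by replacing the last entry of $z_u$ with half of the sum of its entries. The word \emph{coordinates} refers to this identification. The points of $\Omega_u$ have coordinates in $[0,d]$ and are within $\ell_1$ distance $2d$ of each other. If all coordinates of $z$ lie in $[-T,T]$, with $T\geq 1$, then
\begin{equation}\label{fbound}
f(z)\leq 13d^3rT^2 .
\end{equation}

Let $R=2^\lambda$ for a positive integer $\lambda$. The \emph{steps} of block $u$ are the vectors obtained by multiplying a coordinate unit vector of $\LL_u$ by one of $1,2,4,\dots,R/2$. List each of them twice, in a fixed order. The list has length at most $\ell=2\lambda d$. Write $\delta_t$ for the point mass at $t$ and $*$ for convolution. Let $K_u$ be the convolution of the measures $(\delta_0+\delta_\sigma)/2$ over all steps $\sigma$ in the list. Under $K_u$, the coordinates are independent, and each is a sum of two independent uniform draws from $\{0,\dots,R-1\}$. For a set $I$ of blocks, let $K_I$ be the convolution of the $K_u$ for $u\in I$, viewed as a measure on $\LL$.

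\begin{lem}\label{functional}
For some $\lambda=O(d/\eps)$, there is $\Lambda:\LL\to\mathbb R$, supported on points with coordinates in $[-3R,3R]$, such that
\[
\|\Lambda\|_1\leq 2^{dr+1},\qquad\sum_z\Lambda(z)f(z)\leq-\tfrac12,\qquad \Lambda*K_I\geq 0\ \text{ whenever }|I|\geq 4a .
\]
\end{lem}

\begin{proof}
We first construct a signed measure $\mu$ on $\Omega$. Say that $z\in\Omega$ violates an edge if the corresponding square in $f$ equals one. Let $\mu_e$ be uniform on the points which violate $e$ and no other edge. If distinct edges $e$ and $e'$ meet at $u$, flipping $z_{u,e}$ and $z_{u,e'}$ is a bijection between the two sets of points, and it changes only block $u$. Since $z=0$ violates only $e_0$ and $\Gamma$ is connected, every $\mu_e$ is well defined.

Let $U$ be a set of at most $r-3a$ blocks. Then $\Gamma-U$ has a component with at least $a$ vertices. Otherwise some union of components would have between $a$ and $2a$ vertices, and no edge would join it to the at least $a$ remaining vertices. This large component is unique by the choice of $\Gamma$. By the flipping argument, all edges $e$ with an endpoint in the large component give the same marginal of $\mu_e$ on $U$. Call it $\mu^U$. If $U'\subseteq U$, the large component of $\Gamma-U$ lies in that of $\Gamma-U'$, so $\mu^{U'}$ is a marginal of $\mu^U$.

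Regard $\Omega$ as a group under addition modulo two. For a character $\chi$, let $U(\chi)$ be the set of blocks on which it depends, and define
\[
\mu(z)=\frac1{|\Omega|}\sum_{\chi:\ |U(\chi)|\leq r-3a}\chi(z)\,\EE_{\mu^{U(\chi)}}[\chi].
\]
Then $|\mu(z)|\leq 1$. By Fourier inversion, the marginal of $\mu$ on any $U$ with $|U|\leq r-3a$ is the probability distribution $\mu^U$. An edge $uv$ has no endpoint in $\Gamma-\{u,v\}$, so it is never violated under $\mu^{\{u,v\}}$. Hence $\sum_z\mu(z)f(z)=-1$.

We next add a small correction to $\mu$. Take $R\geq d$. For $z\in\Omega_u$, write
\[
\delta_z*K_u=\phi_u+\psi_u^z,\qquad\text{where }\phi_u=\min_{z'\in\Omega_u}\delta_{z'}*K_u\text{ pointwise}.
\]
Changing one coordinate by one changes $K_u$ by at most $R^{-d_u-1}$. So $0\leq\psi^z_u\leq 2dR^{-d_u-1}$, and $\psi_u^z$ is supported in $[0,3R]^{d_u}$. Let $\rho_u$ equal $2^{d+1}dR^{-d_u-1}$ on $(-2R,3R]^{d_u}$ and zero elsewhere. Then
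\begin{equation}\label{dominate}
\sum_{z\in\Omega_u}\psi_u^z\leq\rho_u*K_u,\qquad |\Omega_u|\phi_u\leq\mathbf 1_{\Omega_u}*K_u,\qquad\|\rho_u\|_1\leq\frac{2d\,10^d}{R}.
\end{equation}
For a set $Q$ of blocks, put $\Lambda_Q=\bigotimes_{u\in Q}\rho_u\otimes\bigotimes_{u\notin Q}\mathbf 1_{\Omega_u}$, and let
\[
\Lambda=\mu+\sum_{|Q|>a}\Lambda_Q .
\]
The added terms have total mass at most $2^{O(dr)}R^{-a}$. By Equation \ref{fbound}, they contribute at most $2^{O(dr)}R^{2-a}$ to $\sum\Lambda f$. Since $a-2\geq\eps r/2$, some $\lambda=O(d/\eps)$ makes both quantities at most $1/2$. This gives the first two properties.

For the third, let $|I|\geq 4a$ and expand
\[
\mu*K_I=\sum_{Q\subseteq I}\ \sum_{z\in\Omega}\mu(z)\ \bigotimes_{u\notin I}\delta_{z_u}\otimes\bigotimes_{u\in Q}\psi_u^{z_u}\otimes\bigotimes_{u\in I\setminus Q}\phi_u .
\]
If $|Q|\leq a$, the tensor product depends on at most $r-3a$ blocks of $z$. The marginal of $\mu$ on these blocks is non-negative, so the inner sum is non-negative. If $|Q|>a$, then $|\mu|\leq 1$ and Equation \ref{dominate} show that the inner sum is at least $-\Lambda_Q*K_I$. Hence $\Lambda*K_I\geq 0$.
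\end{proof}

\subsection{A Splitting Lemma}
Keep the notation above, with $\lambda$ as in Lemma \ref{functional}. Let $b\geq\ell$ be an integer and $M=bR$. Assign $b$ of the indices $1,\dots,rb$ to each block. For an index $i$ in block $u$, draw $w_i\in\LL_u\subseteq\LL$ with coordinates uniform on $\{1,\dots,M\}$, all draws being independent. Let $\xi$ be uniform on $\{0,1\}^{rb}$ and write $w\xi=\sum_i\xi_iw_i$. Unless marked otherwise, norms and inner products are those of $L^2$, with sums over $\LL$ and averages over bits.

\begin{lem}\label{split}
Let $\alpha:\{0,1\}^{rb}\to[0,\infty)$ and $F_w(t)=\EE_\xi[\alpha(\xi)\mathbf 1\{w\xi=t\}]$. There are finitely supported non-negative functions $F_{w,I}$ and $F'_w$ on $\LL$ with
\[
F_w=\sum_{|I|\geq 4a}K_I*F_{w,I}+F'_w,\qquad \EE_w\|F'_w\|^2\leq\gamma^2\|\alpha\|^2,
\]
where $\gamma^2=(b+1)^{2\ell r}\,3^r\,2^{-(b-\ell)(r-4a)}$.
\end{lem}

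\begin{proof}
We average out one bit at a time. After $i$ bits, we maintain a decomposition
\[
\EE_{\xi_1,\dots,\xi_i}\Bigl[\alpha(\xi)\mathbf 1\Bigl\{\sum_{j\leq i}\xi_jw_j=t\Bigr\}\Bigr]=\sum_T(D_T*g_T)(t,\xi_{i+1},\dots,\xi_{rb}).
\]
Here $T$ ranges over the subsets of $\{1,\dots,i\}$ which have no more elements in any block than that block has steps. If $T$ has $j$ elements in block $u$, we say that it has used the first $j$ steps of $u$. The block is \emph{finished} if all of its steps have been used. The measure $D_T$ is the convolution of $(\delta_0+\delta_\sigma)/2$ over the used steps. The function $g_T$ is non-negative and depends on $w$ only through $w_1,\dots,w_i$. Initially $g_\emptyset(t,\xi)=\delta_0(t)\alpha(\xi)$.

Consider a function $g=g_T$ just before bit $i$ is averaged out. Let $g_0$ and $g_1$ be its restrictions to $\xi_i=0$ and $\xi_i=1$, so that $\|g_0\|^2+\|g_1\|^2=2\|g\|^2$. Averaging replaces $g$ by $(g_0+\delta_{w_i}*g_1)/2$. If the block of $i$ is finished, take this as the new $g_T$. Its norm is at most $\|g\|$.

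Otherwise let $\sigma$ be the next step of that block, and put
\[
\tilde g=\delta_{w_i-\sigma}*g_1,\qquad g^+=\min\{g_0,\tilde g\},\qquad g^-=\tfrac12(g_0-g^+)+\tfrac12\delta_\sigma*(\tilde g-g^+).
\]
Then
\[
\tfrac12(g_0+\delta_{w_i}*g_1)=\tfrac12(\delta_0+\delta_\sigma)*g^++g^- .
\]
We take $g^+$ as $g_{T\cup\{i\}}$ and $g^-$ as the new $g_T$. Clearly $\|g^+\|\leq\|g\|$. The functions $g_0-g^+$ and $\tilde g-g^+$ are the positive and negative parts of $g_0-\tilde g$, and they are bounded by $g_0$ and $\tilde g$. Therefore
\begin{align*}
4\|g^-\|^2&\leq\|g_0-\tilde g\|^2+2\langle g_0,\delta_\sigma*\tilde g\rangle\\
&=2\|g\|^2+2\langle g_0,\delta_{w_i}*g_1\rangle-2\langle g_0,\delta_{w_i-\sigma}*g_1\rangle .
\end{align*}
The map $t\mapsto\langle g_0,\delta_t*g_1\rangle$ takes values in $[0,\|g\|^2]$ and does not depend on $w_i$. The laws of $w_i$ and $w_i-\sigma$ are within total variation distance $R/M=1/b$. Hence
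\begin{equation}\label{halve}
\EE_{w_i}\|g^-\|^2\leq\tfrac12(1+1/b)\|g\|^2 .
\end{equation}

After the last bit, a term whose set of finished blocks is $I$ is the convolution of $K_I$ with a non-negative function. Let $F'_w$ be the sum of the terms with $|I|<4a$. Each of these has at least $r-4a$ unfinished blocks, and it followed the branch $g^-$ at least $b-\ell$ times in each of them. By Equation \ref{halve} and $(1+1/b)^{rb}\leq 3^r$,
\[
\EE_w\|g_T\|^2\leq 3^r2^{-(b-\ell)(r-4a)}\|\alpha\|^2 .
\]
Convolution with $D_T$ does not increase the norm, and there are at most $(b+1)^{\ell r}$ sets $T$. The triangle inequality completes the proof.
\end{proof}

\section{Omitted Proofs}

\subsection{Proof of Theorem \ref{upper}}\label{pfupper}
The proof allows repeated menus. By adding unused alternatives and repeating a menu, we may assume that there are exactly $n$ alternatives and $m$ menus. The labels of the added copies are erased at the end.

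If $2^{-\kappa_0C^2}k<1$, Proposition \ref{unions} suffices. Otherwise, take $\theta$ and $H$ from Lemma \ref{hubs}, for the set system specified in each case below, and let $h=\lceil\theta k\rceil\leq 2\theta k$. We construct a network with at most $(nm)^{O(1)}(C/\theta)^{5h}|\cR(H)|$ arcs. This is enough, because $C/\theta\geq 4$ and
\[
(C/\theta)^{5h}|\cR(H)|\leq(\theta/C)^{\theta k}2^k\leq 2^{(1-\theta)k}.
\]
In each case the network consists of several parts, joined to a common source and sink by unlabeled arcs. We keep only the nodes reachable from the source.

\medskip\noindent\textbf{Case 1: $m\geq n$.} Take $V=X$ and $\cE=\cX$. Let $Y$ be the set of alternatives with more than $m/h$ private menus, so $|Y|\leq h$. Let $\cY$ be the collection of nonempty sets $(A\cup A')\cap H$, where $A$ and $A'$ are menus, possibly equal, which are private to the same $v\notin Y$. Then $|\cY|\leq m^2/h$. By Lemma \ref{types}, the number of rational types on $\cY$ is at most
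\[
\binom{|\cY|+h}{h}\leq\bigl(3(m^2/h^2+1)\bigr)^h\leq(C/\theta)^{4h}.
\]
If $\cY$ is empty, we use the single empty type.

There is one part for each such type $\tau$. Fix an order $\succ_\tau$ on $H$ which induces $\tau$. The nodes are subsets of $X$, starting at $X$ and ending at $\emptyset$, and the arcs are as follows.
\begin{itemize}
\item Suppose $S$ is free. There is an arc to $S\setminus\{x\}$ for each $x\in S$ such that $\tau(B)=x$ whenever $B\in\cY$ and $x\in B\subseteq S$. It is labeled by all $(x,A)$ with $x\in A\subseteq S$.
\item Suppose $S$ is forced to delete $v$. There is an arc to $S\setminus\{v\}$ for each way of inserting $v$ into $\succ_\tau$. Every menu $A$ with $v\in A\subseteq S$ lies in $H\cup\{v\}$. The arc labels each such menu with its best element in the resulting order.
\end{itemize}
All arcs are legal moves, so Lemma \ref{legal} gives the required count. Along a path, each menu is labeled exactly once, namely when its first element is deleted.

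At a forced node, call the hubs $\tau(A\cap H)$, for menus with $v\in A\subseteq S$ and $A\neq\{v\}$, the \emph{rivals} of $v$. The label of the arc depends only on which rivals $v$ beats. All orders inducing $\tau$ rank the rivals in the same way, because the better of $\tau(A\cap H)$ and $\tau(A'\cap H)$ is $\tau((A\cup A')\cap H)$.

Given an order $\succ$ on $X$, enter the part for its type on $\cY$. At free nodes, delete the best remaining element. At forced nodes, insert $v$ among its rivals as $\succ$ does. This path gives the type of $\succ$.

Conversely, take any path. If its $i$th deletion is at a free node, give the deleted element position $i$. Every hub receives a position in this way. With earlier positions ranked higher, these positions induce $\tau$, by the restriction on arcs at free nodes. If the $i$th deletion is a forced deletion of $v$, its rivals all have positions greater than $i$, in the order given by $\succ_\tau$. So we can give $v$ a real position greater than $i$ which precedes exactly those rivals that it beats on this arc. Choose all positions to be distinct.

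This order rationalizes the labels. If a menu is labeled at the $i$th deletion and the node is free, the deleted element has position $i$ and the other elements of the menu have larger positions. If the node is forced, the menu consists of $v$ and hubs, the best of these hubs is a rival, and $v$ compares with that rival as the label requires.

\medskip\noindent\textbf{Case 2: $m<n$.} Take $V=\cX$, and let $\cE$ consist of the sets $E_x=\{A\in\cX:x\in A\}$ for $x\in X$. We now delete menus, roughly from the worst choice to the best.

There is one part for each $Y\subseteq V$ with $|Y|\leq h$, so there are at most $(3k/h)^h\leq(C/\theta)^{2h}$ parts. The nodes are pairs $(S,x)$ with $S\subseteq V$ and $x\in X\cup\{\bot\}$, where $E_\bot=\emptyset$. Paths start at $(V,\bot)$ and end when $S=\emptyset$. From $(S,x)$, we include each of the following arcs whenever its deletion is a legal move.
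\begin{itemize}
\item \emph{Opening.} Choose $y$ with $E_y\subseteq S$ and a nonempty $Z\subseteq E_y$. Go to $(S\setminus Z,y)$, with labels $(y,A)$ for $A\in Z$.
\item \emph{Continuing.} Choose $A\in(S\cap E_x)\setminus H$. Go to $(S\setminus\{A\},x)$, with label $(x,A)$.
\item \emph{Side.} Choose $y$ such that $E_y\subseteq S$ and $E_y$ is private to some $A$. Go to $(S\setminus\{A\},x)$, with label $(y,A)$.
\end{itemize}
At most $(nm)^{O(1)}2^h$ arcs leave a node, so Lemma \ref{legal} again gives the required count. Each menu is labeled once, when it is deleted.

Take any path, and say that an opening or side arc \emph{introduces} its alternative $y$. This happens at most once for each $y$, since afterwards $E_y\not\subseteq S$. Rank alternatives introduced later above those introduced earlier, and put all other alternatives at the bottom. Suppose that $A$ is labeled with $x$, and that $y\in A\setminus\{x\}$ is introduced. Since $A\in E_y$, this happens before $A$ is deleted. If the arc deleting $A$ introduces $x$, then $x$ is ranked above $y$. Otherwise that arc is a continuing arc, so $A\notin H$, and the most recent opening arc introduced $x$. A side arc between these two arcs cannot introduce $y$, since $E_y$ contains the non-hub $A$ and so is not private to any other menu. Thus $x$ is again ranked above $y$, and the path gives a rational type.

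Conversely, let $c$ be induced by $\succ$, and rank $\bot$ last. Enter the part for
\[
Y=\{A: E_{c(B)}\text{ is private to }A\text{ for some }B\in H\},
\]
which has at most $|H|$ elements. We build a path whose labels agree with $c$ and such that, at each node $(S,x)$, every $B\in S$ satisfies one of
\[
\text{(i) } c(B)=x\text{ and }B\notin H,\qquad\qquad\text{(ii) } c(B)\succ x\text{ and }E_{c(B)}\subseteq S .
\]
This holds initially. There are three situations at a node with $S\neq\emptyset$.

First, suppose that $S$ is forced to delete $A$. If $c(A)=x$, use the continuing arc. Otherwise $A\in E_{c(A)}\subseteq S$, so $E_{c(A)}$ is private to $A$, and we use the side arc for $c(A)$. Condition (ii) could be lost for $B\neq A$ only if $A\in E_{c(B)}\subseteq S$. Then $E_{c(B)}$ would be private to $A$. As it contains $B$, we would have $B\in H$ and hence $A\in Y$, which is false.

Second, suppose that $S$ is free and some $A\in S$ has $c(A)=x$. Use the continuing arc for $A$. No alternative better than $x$ belongs to $A$, so (ii) is preserved.

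Third, suppose that $S$ is free and every menu in $S$ satisfies (ii). Let $y$ be the worst alternative chosen from a menu in $S$. Let $Z$ consist of all hubs in $S$ with choice $y$ or, if there are none, of one menu in $S$ with choice $y$. Use the opening arc for $y$ and $Z$. The remaining menus with choice $y$ satisfy (i). The others satisfy (ii), since no alternative better than $y$ belongs to a menu in $Z$.

\medskip\noindent\textbf{Construction time.} If $S$ is reduced and $S\subseteq S'$, no element of $S$ is isolated in $S'$. So every reduced set can be reached from $V$ by alternately deleting all isolated elements and deleting one further element. A graph search therefore lists $\cR(H)$ in polynomial time per set.

For each value $\theta_j$ in the proof of Lemma \ref{hubs} at which the bound of that lemma is at least one, run this search for every $H$ with $|H|\leq\theta_jk$, and stop it if the bound is exceeded. There are at most $(C/\theta_j)^{4\theta_jk}$ such sets $H$, so we find a suitable pair within the stated time. The types on $\cY$ can be listed by adding one menu at a time and checking that revealed preference is acyclic. The networks are then built by graph search. \qed

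\subsection{Proof of Proposition \ref{monotone}}
Replace each menu $A$ by $\bar A=A\cup\{z:y\rhd z\text{ for some }y\in A\}$. This changes neither $n$ nor $m$. A monotone rational type on the original menus is a rational type on the new menus which always selects a $\rhd$-maximal element.

Conversely, let $c$ be a rational type on the new menus which always selects a $\rhd$-maximal element. Then $c(\bar A)\in A$. Write $c(\bar A)\to y$ for $y\in\bar A\setminus\{c(\bar A)\}$. Both $\to$ and $\rhd$ are acyclic, so a shortest cycle in their union would contain a segment $c(\bar A)\to y\rhd z$. But $z\in\bar A$, and $z\neq c(\bar A)$ by maximality. So $c(\bar A)\to z$, which shortens the cycle. The union is therefore acyclic, and any linear extension of it shows that $c$ is monotone.

It remains to apply Theorem \ref{upper} to the new menus, delete every arc whose label selects a non-maximal element, and rename each $\bar A$ as $A$. \qed

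\subsection{Proof of Theorem \ref{lower}}
The extension complexity $\xc(P)$ of a polytope $P$ is the least number of inequalities in a system of linear equations and inequalities whose solution set maps affinely onto $P$. Every linear characterization of $\cX$ has size at least $\xc(\cP(\cX))$. Extension complexity does not increase on passing to a face or an affine image.

We also use the factorization of Yannakakis (1991). If $\xc(P)=s$, there are non-negative functions $\alpha_0,\dots,\alpha_s$ on the vertices of $P$ such that every affine function which is non-negative on $P$ agrees on the vertices with a non-negative combination of them. To see this, fix a preimage of each vertex, take the $s$ slacks there together with the constant one, and apply Farkas' lemma.

\medskip\noindent\textbf{Step 1: a sparse correlation polytope.} Put $b=\lceil\eps^{-9/2}\rceil$ and $r=\lfloor(1-5\eps)n/b\rfloor$, and use the objects of Appendix \ref{separating}. We have $\ell=O(\eps^{-3}\log^2(1/\eps))$. So, for small $\eps$,
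\[
r\geq 4/\eps,\qquad \ell\log b\leq\eps b,\qquad (d+1)b\leq\eps^{-6}-4,\qquad rb\geq(1-6\eps)n .
\]
Let $G$ be the graph on the $rb$ indices in which two indices are adjacent if their blocks are equal or adjacent. Its degrees are less than $(d+1)b$. Let $\COR(G)$ be the convex hull of the vectors $((\xi_i)_i,(\xi_i\xi_j)_{ij\in G})$ for $\xi\in\{0,1\}^{rb}$, and let $s=\xc(\COR(G))$.

For each $w$ and each $y\in\LL$, the quadratic $\xi\mapsto f(w\xi-y)$ is non-negative, and it multiplies two different bits only if they are adjacent in $G$. So it defines a non-negative affine function on $\COR(G)$, and
\begin{equation}\label{factor}
f(w\xi-y)=\sum_{j=0}^s\alpha_j(\xi)\beta_j(w,y),\qquad\alpha_j,\beta_j\geq 0 .
\end{equation}
Let $\mathcal B\subseteq\LL$ be the set of points with coordinates in $[-4bM,4bM]$. It contains $w\xi-z$ for every $z$ in the support of $\Lambda$. Let $F^j_w$ be the function associated with $\alpha_j$ in Lemma \ref{split}. For every $w$,
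\begin{align*}
-\tfrac12\geq\sum_z\Lambda(z)f(z)&=\EE_\xi\sum_{y\in\mathcal B}\Lambda(w\xi-y)f(w\xi-y)\\
&=\sum_{j=0}^s\sum_{y\in\mathcal B}\beta_j(w,y)\sum_z\Lambda(z)F^j_w(y+z).
\end{align*}

Split each $F^j_w$ by Lemma \ref{split}. The measure $K_I$ is centrally symmetric, so there is $t_I\in\LL$ with $K_I(t)=K_I(t_I-t)$ for all $t$. For $|I|\geq 4a$ and any finitely supported $F\geq 0$, Lemma \ref{functional} gives
\[
\sum_z\Lambda(z)(K_I*F)(y+z)=\sum_tF(t)\,(\Lambda*K_I)(t_I+t-y)\geq 0 .
\]
Thus only the remainders can contribute negatively. Write $\|\beta_j\|^2=\EE_w\sum_{y\in\mathcal B}\beta_j(w,y)^2$. Averaging over $w$ and applying the Cauchy--Schwarz inequality twice,
\[
\tfrac12\leq\gamma\|\Lambda\|_1\sum_j\|\alpha_j\|\,\|\beta_j\|\leq\gamma\|\Lambda\|_1\sqrt{s+1}\,\Bigl(\sum_j\|\alpha_j\|^2\|\beta_j\|^2\Bigr)^{1/2}.
\]
The terms in Equation \ref{factor} are non-negative. With Equation \ref{fbound} and $|\mathcal B|\leq(9bM)^{dr}$, this gives
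\[
\sum_j\|\alpha_j\|^2\|\beta_j\|^2\leq\EE_{w,\xi}\sum_{y\in\mathcal B}f(w\xi-y)^2\leq 2^{O(r\ell\log b)} .
\]
Substituting the value of $\gamma$ and the bound on $\|\Lambda\|_1$,
\[
\log(s+1)\geq(b-\ell)(r-4a)-O(r\ell\log b)\geq(1-O(\eps))n .
\]

\medskip\noindent\textbf{Step 2: binary menus.} Color $G$ properly with at most $\eps^{-6}\leq\eps n$ colors. Split the color classes into $\nu\leq 2\eps n$ groups, each of size at most $\lceil 1/\eps\rceil$. The alternatives are the vertices of $G$ together with markers $o_0,\dots,o_{2\nu}$. There are at most $n$ of these, and we add unused alternatives to reach $n$. The menus are the edges of $G$, the pairs $\{o_{j-1},o_j\}$, and, for each $v$ in group $i$, the pairs of $v$ with $o_{i-1}$, $o_i$, $o_{\nu+i-1}$, and $o_{\nu+i}$. Each marker is paired with at most two groups, so every alternative lies in at most $\eps^{-6}$ menus.

Pass to the face of $\cP(\cX)$ on which, with probability one, $o_0\succ\dots\succ o_{2\nu}$ and $o_{i-1}\succ v\succ o_{\nu+i}$ for each $v$ in each group $i$. On this face, the inequalities
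\[
p(v,\{v,o_i\})\leq p(v,\{v,o_{\nu+i-1}\})
\]
are valid. Pass to the smaller face on which they are all equalities. Its vertices come from orders in which each $v$ in group $i$ is either \emph{high}, between $o_{i-1}$ and $o_i$, or \emph{low}, between $o_{\nu+i-1}$ and $o_{\nu+i}$. Let $\xi_v=p(v,\{v,o_i\})$ indicate that $v$ is high. Every $\xi\in\{0,1\}^{rb}$ occurs.

Adjacent vertices $v$ and $v'$ lie in different groups. If the group of $v$ comes first, then $v'\succ v$ exactly when $v'$ is high and $v$ is low. So
\[
\xi_v\xi_{v'}=\xi_{v'}-p(v',\{v,v'\}).
\]
Hence the face maps linearly onto $\COR(G)$, and $\xc(\cP(\cX))\geq s\geq 2^{(1-O(\eps))n}$.

Finally, the polytope of a domain containing all binary menus projects onto $\cP(\cX)$. Taking $\eps=n^{-1/7}$ gives the last statement of the theorem. \qed

\subsection{Proof of Proposition \ref{both}}
If $m\geq n$, apply Theorem \ref{lower} with $\eps=\min\{C,k\}^{-1/7}$. The domain has at most $\eps^{-6}n\leq m$ menus. If $\eps$ is not sufficiently small, here or below, the claim holds trivially for a large enough implied constant.

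If $n\geq 2m$, let $\eps=\min\{\log C,k\}^{-1/7}$. Let $\cX$ be the binary domain just constructed, on alternatives $1,\dots,k$, and regard it as a graph. Create a new alternative $(i,T)$ for each $i$ and each set $T$ of neighbors of $i$. There are at most $k2^{\eps^{-6}}\leq Ck=n$ of these. Let $\cX'$ consist of the $k=m$ menus
\[
A_i=\{(j,T): j=i\text{ or }i\in T\}.
\]
Consider the face of $\cP(\cX')$ on which the choice from each $A_i$ has the form $(i,T_i)$. For $j\neq i$, the choice from $A_j$ is available in $A_i$ exactly when $i\in T_j$. So such a choice function is rational exactly when the directed graph with arcs $i\to j$ for $i\in T_j$ is acyclic.

In particular, $\mathbf 1\{i\in T_j\}+\mathbf 1\{j\in T_i\}\leq 1$ for each edge $ij$, and these indicators are linear in the choice probabilities. Making all of these inequalities tight gives a face whose vertices are the acyclic orientations of $\cX$, that is, its rational types. The indicators map this face onto $\cP(\cX)$. Therefore $\xc(\cP(\cX'))\geq\xc(\cP(\cX))\geq 2^{(1-O(\eps))k}$. \qed

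\subsection{Proof of Theorem \ref{threshold}}
If $m\leq C_0n$ for a fixed integer $C_0$, then $s(n,m)\leq s(n,C_0n)$, and Theorem \ref{upper} gives $s(n,m)=O((2-\delta)^n)$ for some $\delta>0$. If $m/n$ is unbounded, Proposition \ref{both} gives $s(n,m)\geq 2^{n-o(n)}$ along a subsequence. This proves the first statement.

For the second, $\log(nm)=o(k)$ implies $k\to\infty$. If $C\to\infty$, Propositions \ref{unions} and \ref{both} give $\log s(n,m)/k\to 1$. Otherwise $C$ is bounded along a subsequence, and Theorem \ref{upper} shows that the limit superior of $\log s(n,m)/k$ along it is less than one. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Benedetti, C., N. Bergeron, and J. Machacek (2019): ``Hypergraphic polytopes: combinatorial properties and antipode,'' \emph{Journal of Combinatorics}, 10.
\item Bj\"orklund, A., T. Husfeldt, P. Kaski, and M. Koivisto (2010): ``Trimmed Moebius inversion and graphs of bounded degree,'' \emph{Theory of Computing Systems}, 47.
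\item Chan, S. O., J. R. Lee, P. Raghavendra, and D. Steurer (2016): ``Approximate constraint satisfaction requires large LP relaxations,'' \emph{Journal of the ACM}, 63.
\item Chang, H., K. Saito, and M. Zhu (2026a): ``Alternative computational formulations for testing discrete-choice random utility models: half-space and network-flow formulations,'' arXiv:2611.19177.
\item Chang, H., K. Saito, and M. Zhu (2026b): ``Random utility models in the consumption-budget setting: vertex and network-flow characterizations,'' arXiv:2611.17692.
\item Cygan, M., and M. Pilipczuk (2015): ``Faster exponential-time algorithms in graphs of bounded average degree,'' \emph{Information and Computation}, 243.
\item Davis-Stober, C. P., J.-P. Doignon, S. Fiorini, F. Glineur, and M. Regenwetter (2018): ``Extended formulations for order polytopes through network flows,'' \emph{Journal of Mathematical Psychology}, 87.
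\item Falmagne, J.-C. (1978): ``A representation theorem for finite random scale systems,'' \emph{Journal of Mathematical Psychology}, 18.
\item Fang, Z., A. Santos, A. M. Shaikh, and A. Torgovitsky (2023): ``Inference for large-scale linear systems with known coefficients,'' \emph{Econometrica}, 91.
\item Fiorini, S. (2004): ``A short proof of a theorem of Falmagne,'' \emph{Journal of Mathematical Psychology}, 48.
\item Fiorini, S., S. Massar, S. Pokutta, H. R. Tiwary, and R. de Wolf (2015): ``Exponential lower bounds for polytopes in combinatorial optimization,'' \emph{Journal of the ACM}, 62.
\item G\"o\"os, M., R. Jain, and T. Watson (2018): ``Extension complexity of independent set polytopes,'' \emph{SIAM Journal on Computing}, 47.
\item G\"o\"os, M., S. Lovett, R. Meka, T. Watson, and D. Zuckerman (2016): ``Rectangles are nonnegative juntas,'' \emph{SIAM Journal on Computing}, 45.
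\item Harris, T. E. (1960): ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proceedings of the Cambridge Philosophical Society}, 56.
\item Kaibel, V., and S. Weltge (2015): ``A short proof that the extension complexity of the correlation polytope grows exponentially,'' \emph{Discrete \& Computational Geometry}, 53.
\item Kitamura, Y., and J. Stoye (2018): ``Nonparametric analysis of random utility models,'' \emph{Econometrica}, 86.
\item Kono, H., K. Saito, and A. Sandroni (2023): ``Random utility with unobservable alternatives,'' arXiv:2302.03913.
\item Kothari, P. K., and A. D. Lin (2026): ``Exponential lower bounds on semidefinite programming relaxations for CSPs,'' arXiv:2612.02300.
\item Kothari, P. K., R. Meka, and P. Raghavendra (2017): ``Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs,'' \emph{Proceedings of STOC 2017}.
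\item Maksimenko, A. N. (2017): ``Boolean quadric polytopes are faces of linear ordering polytopes,'' \emph{Siberian Electronic Mathematical Reports}, 14.
\item Pelleriti and Pokutta (2026): ``Exponential lower bounds for linear and semidefinite formulations and their approximations via bounded independence,'' arXiv:2612.35578.
\item Smeulders, B., L. Cherchye, and B. De Rock (2021): ``Nonparametric analysis of random utility models: computational tools for statistical testing,'' \emph{Econometrica}, 89.
\item Turansick, C. (2025): ``An alternative approach for nonparametric analysis of random utility models,'' arXiv:2303.14249, first version March 2023.
\item Yannakakis, M. (1991): ``Expressing combinatorial optimization problems by linear programs,'' \emph{Journal of Computer and System Sciences}, 43.
\end{list}}

\end{document}
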